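\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eje}{Example}[section]

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\eps{\varepsilon}

\title{Phase diagrams of suspension flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the phase diagrams of suspension flows of finite entropy over countable Markov shifts with the BIP property. For any regular potential $g$, the sets of parameters $t$ for which $tg$ is strongly positive recurrent, has an equilibrium measure, or is recurrent are respectively open, $F_\sigma$ and $G_\delta$. On every such flow with positive entropy at infinity, each nested triple of sets of this kind that agrees with the flow at $t=0$ is realised by a bounded potential, with phase transitions exactly on the complement of the first set. We also determine all the possible sets of phase transitions of each flow, and all the pressure functions of each transient flow.
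\end{abstract}

\maketitle

\section{Introduction}

Suspension flows over countable Markov shifts are symbolic models for hyperbolic flows on non-compact spaces, such as the geodesic flow on the modular surface. Given a flow $\Phi$ of this type and a potential $g$, a \emph{phase transition} is a point at which the pressure function $t\mapsto P_\Phi(tg)$ fails to be real analytic. Over a finite alphabet, and with H\"older data, there are none \cite{br}. In this paper we determine what can happen over a countable alphabet.

The question was raised by Iommi and Jordan \cite{ij}. Their main result, \cite[Theorem 4.1]{ij}, concerns flows of finite entropy over a shift with the BIP property. It assumes that the integral $\Delta_g$ of $g$ along a fibre is asymptotically negligible with respect to the roof function $\tau$. The pressure is then bounded below by a constant $s_\infty$, and under a positivity assumption it is either analytic or has one phase transition, on one side of which it equals $s_\infty$. They also gave an example, outside these hypotheses, with countably many phase transitions.

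Since then Iommi, Jordan and Todd \cite{ijt} have developed recurrence and transience for suspension flows. Iommi, Riquelme and Velozo \cite{irv} interpreted $s_\infty$ as the entropy at infinity and proved a version of the theorem of \cite{ij} for geodesic flows. The pressure at infinity, and its role in the existence of equilibrium measures, is studied in \cite{v,irv2,ijv}. On the side of examples, Sarig \cite{sa0,sa1} constructed particular countable Markov shifts with infinitely many changes of recurrence type, and with a set of phase transitions of positive Lebesgue measure. Kucherenko and Quas \cite{kq} characterised the pressure functions of continuous potentials on finite full shifts, on a half-line away from the origin. Their theorem fails for H\"older potentials \cite{mp}, and they ask which functions occur for one specific system.

We keep the flows of \cite{ij} and the local H\"older regularity, and remove all the other hypotheses on the potential. Theorem \ref{structure} lists the restrictions that remain. The sets $U\subset E\subset G$ of parameters for which $tg$ is strongly positive recurrent, has an equilibrium measure, or is recurrent are respectively open, $F_\sigma$ and $G_\delta$, and the pressure is analytic on $U$. Our main result, Theorem \ref{main}, is the converse. On \emph{every} flow with $s_\infty>0$, \emph{every} such triple that agrees with the flow at $t=0$ comes from a bounded potential, whose set of phase transitions is exactly $\R\setminus U$. Flows with $s_\infty=0$ are rigid, and are classified in Theorem \ref{zero}.

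Write $h$ for the entropy of the flow. We deduce in Corollary \ref{sets} that the sets of phase transitions of bounded potentials are precisely
\begin{itemize}
\item the subsets of $\R\setminus\{0\}$ with at most one point of each sign, if $s_\infty=0$;
\item the closed sets that do not contain $0$, if $0<s_\infty<h$;
\item all closed sets, if $s_\infty=h$.
\end{itemize}
For transient flows we describe all the pressure functions on the whole line (Corollary \ref{universal}). This answers, for these flows, the analogue of the question in \cite{kq}.

Two ideas in the constructions are borrowed. Giving different slopes to parts of the alphabet with different growth rates comes from \cite[Example 5.3]{ij}, and realising each supporting line by its own subsystem comes from \cite{kq}. They suffice to prescribe the pressure at infinity. Recurrence, however, is an exact equality, which arbitrarily small perturbations can destroy. To control it at all parameters at once we build the potential inductively, together with a convex function that lies above its pressure.

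Sections \ref{sec:pre} and \ref{sec:press} contain background and an estimate on the effect of deleting symbols. The results above are stated and proved in Section \ref{sec:pt}, and Section \ref{sec:ex} gives examples. In Section \ref{sec:rem} we discuss the positive geodesic flow and inducing, and we show that the classification fails without the BIP property.

\section{Preliminaries}\label{sec:pre}

\subsection{Thermodynamic formalism for countable Markov shifts}
Let $(\Sigma,\sigma)$ be a one-sided topologically mixing Markov shift on the alphabet $\N$, and let $C_\omega$ denote the cylinder of an admissible word $\omega$. Except in Section \ref{sec:ind} we assume the \emph{BIP property}. For mixing shifts it is equivalent to the existence of a finite set $\mathcal W$ of words, of a common length $N$, such that any two symbols can be joined by a word in $\mathcal W$ (see \cite{sa2}). Let $\cA_0$ be the finite set of symbols occurring in these words.

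For $\psi:\Sigma\to\R$ let $V_n(\psi)$ be the supremum of its oscillations on cylinders of length $n$, and let $\psi^{(m)}=\sum_{i=0}^{m-1}\psi\circ\sigma^i$. We call $\psi$ \emph{locally H\"older} if $V_n(\psi)\le C\theta^n$ for all $n\ge1$, with $\theta<1$. Its pressure, and the weight of a set $B\subset\N$, are
\[
P(\psi)=\lim_{m\to\infty}\frac1m\log\sum_{|\omega|=m}\exp\sup_{C_\omega}\psi^{(m)},
\qquad
w_\psi(B)=\sum_{n\in B}\exp\sup_{C_n}\psi .
\]
For $\cA\supset\cA_0$ we write $P(\psi|\cA)$ for the pressure on the subshift with symbols in $\cA$. We will use the following results of Mauldin and Urba\'nski \cite[Chapter 2]{mu}, Sarig \cite{sa2}, and Buzzi and Sarig \cite{bs}.

\begin{teo}\label{known}
Let $\psi,\psi_1,\psi_2$ be locally H\"older.
\begin{enumerate}
\item $P(\psi)$ is the supremum of $P(\psi|\cA)$ over finite sets $\cA\supset\cA_0$. It is finite if and only if $w_\psi(\N)<\infty$.
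\item If $P(\psi)<\infty$, there is an ergodic invariant Gibbs measure $\nu$, that is, $\nu(C_\omega)\asymp\exp(\psi^{(m)}(x)-mP(\psi))$ uniformly in $m$, $|\omega|=m$ and $x\in C_\omega$. It is an equilibrium measure if and only if $\psi\in L^1(\nu)$, and there is no other equilibrium measure.
\item If $P(\psi)<\infty$, there is a locally H\"older $u$, bounded away from zero and infinity, with $\sum_{\sigma y=x}e^{\psi(y)}u(y)=e^{P(\psi)}u(x)$.
\item $(t,s)\mapsto P(t\psi_1+s\psi_2)$ is real analytic on any open set where it is finite.
\end{enumerate}
\end{teo}

The next lemma takes the place of the explicit formula for the pressure of a locally constant potential on the full shift.

\begin{lema}\label{compare}
For every $R\ge1$ there is $C>0$ with the following property. Suppose that $\sum_nV_n(\psi)\le R$ and that $|\psi|\le R$ on $C_n$ for $n\in\cA_0$. Then
\begin{enumerate}
\item $P(\psi)\ge\frac1{N+1}\log w_\psi(\N)-C$;
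\item if $w_\psi(\N)\le R$ and $B\cap\cA_0=\emptyset$, then
\[
C^{-1}w_\psi(B)\le P(\psi)-P(\psi|\N\setminus B)\le Cw_\psi(B).
\]
\end{enumerate}
\end{lema}

\begin{proof}
Let $k(\omega)$ be the number of letters of $\omega$ that lie in $B$. For $0\le\lambda\le1$ put $Z_0=1$ and
\[
Z_m(\lambda)=\sum_{|\omega|=m}\lambda^{k(\omega)}\exp\sup_{C_\omega}\psi^{(m)}.
\]
The oscillation of $\psi^{(m)}$ on $C_\omega$ is at most $R$. So the exponential growth rate of $Z_m(\lambda)$ is $P(\psi)$ for $\lambda=1$ and $P(\psi|\N\setminus B)$ for $\lambda=0$. Splitting words, and joining them through $\mathcal W$, gives
\[
Z_{i+j}\le Z_iZ_j,\qquad Z_{i+N+j}\ge cZ_iZ_j\qquad(i,j\ge1),
\]
where $c>0$ depends only on $R$ and $\Sigma$. Iterating the second inequality proves (1).

In (2) we have $e^{-R}\le Z_1\le R$. Hence $Z_{m+1}\asymp Z_m$ and $Z_{i+j}\asymp Z_iZ_j$, uniformly in $\lambda$. The derivative $Z_m'(\lambda)$ is a sum over positions $1\le i\le m$, where the $i$th term collects the words whose $i$th letter is in $B$. This term is at most $Z_{i-1}w_\psi(B)Z_{m-i}$. If $N+1<i<m-N$, it is at least a constant times $Z_{i-1-N}w_\psi(B)Z_{m-i-N}$. Thus $Z_m'/Z_m\asymp m\,w_\psi(B)$ for large $m$. Integrate over $\lambda\in[0,1]$, divide by $m$ and let $m\to\infty$.
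\end{proof}

\subsection{Suspension flows}
Let $\tau$ be locally H\"older with $\tau_*=\inf\tau>0$. The suspension semi-flow $\Phi$ moves points upwards at unit speed in
\[
Y=\{(x,r):x\in\Sigma,\ 0\le r\le\tau(x)\},\qquad (x,\tau(x))\sim(\sigma x,0).
\]
We refer to it simply as a flow. As in \cite{ij}, we always assume that its topological entropy $h$ is finite. Note that $h>0$.

For a continuous $g:Y\to\R$ put $\Delta_g(x)=\int_0^{\tau(x)}g(x,r)\,dr$. Let $\cP$ be the class of those $g$ for which $\Delta_g$ is locally H\"older, and let $\cP_b$ consist of its bounded elements. Every locally H\"older $\Delta$ with $\Delta/\tau$ bounded equals $\Delta_g$ for some $g\in\cP_b$. As in \cite{brw}, it suffices to take
\[
g(x,r)=2\sin^2\bigl(\pi r/\tau(x)\bigr)\,\Delta(x)/\tau(x).
\]

\section{Topological pressure for suspension semi-flows}\label{sec:press}

The $\Phi$-invariant probability measures $\mu$ correspond to the $\sigma$-invariant ones $\nu$ with $\tau\in L^1(\nu)$, and we understand $\int g\,d\mu$ as $\int\Delta_g\,d\nu/\int\tau\,d\nu$. The pressure $P_\Phi(g)$ is the supremum of $h_\mu(\Phi)+\int g\,d\mu$ over the measures with $\int g\,d\mu>-\infty$. An \emph{equilibrium measure} is one that attains it. The formula below is from \cite{bi,jkl,ke}, and the rest is \cite[Theorem 4]{bi} and \cite[Theorem 3.5]{ijt}.

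\begin{teo}\label{flowknown}
If $g\in\cP$ then $P_\Phi(g)=\inf\{s:P(\Delta_g-s\tau)\le0\}$. When this is finite, $g$ has at most one equilibrium measure. It has one if and only if $\Delta_g-P_\Phi(g)\tau$ has zero pressure and an equilibrium measure for which $\tau$ is integrable.
\end{teo}

Fix $g\in\cP$ and put $\tau_n=\inf_{C_n}\tau$ and $\Delta_n=\inf_{C_n}\Delta_g$. We write
\[
p(t,s)=P(t\Delta_g-s\tau),\qquad F(t)=P_\Phi(tg),
\]
\[
S(t)=\inf\{s:p(t,s)<\infty\}=\inf\Bigl\{s:\sum_ne^{t\Delta_n-s\tau_n}<\infty\Bigr\}.
\]
The function $S$ plays the role of the pressure at infinity of \cite{v,ijv}, but we only use the definition just given. The number $s_\infty$ of \cite{ij} is $S(0)$. We have $0\le s_\infty\le h$, and $\tau_n\to\infty$ because $h<\infty$.

By Theorem \ref{known}(1) the function $p$ is convex and lower semicontinuous. Moreover,
\begin{equation}\label{slope}
p(t,s+v)\le p(t,s)-v\tau_*\qquad(v\ge0).
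\end{equation}
Therefore $p(t,F(t))\le0$ whenever $F(t)<\infty$, and $p(t,s)=0$ implies $s=F(t)$. Put
\[
M(t)=\sum_n\tau_ne^{t\Delta_n-F(t)\tau_n}.
\]
Over a BIP shift the recurrence types (compare \cite{sa1,ijt}) can be described as follows.

\begin{defi}
Let $F(t)<\infty$. The potential $tg$ is \emph{recurrent} if $p(t,F(t))=0$, and \emph{transient} otherwise. A recurrent potential is \emph{positive recurrent} if $M(t)<\infty$, and \emph{null recurrent} otherwise. We call $tg$ \emph{strongly positive recurrent} if $S(t)<F(t)$. The \emph{type of the flow} is that of the zero potential.
\end{defi}

\begin{lema}\label{eqm}
If $F(t)<\infty$, then $tg$ has an equilibrium measure if and only if it is positive recurrent.
\end{lema}

\begin{proof}
Suppose that $\psi=t\Delta_g-F(t)\tau$ has zero pressure, and let $\nu$ be its Gibbs measure. Then $\nu(C_n)\asymp w_n:=e^{t\Delta_n-F(t)\tau_n}$, so $\tau\in L^1(\nu)$ if and only if $M(t)<\infty$. In that case $\psi\in L^1(\nu)$ too. Indeed, fix $s>h$ and compare $w_n$ with $e^{-2s\tau_n}$ to get $w_n|\log w_n|\le C(\tau_nw_n+e^{-s\tau_n})$, which is summable. Now apply Theorems \ref{known}(2) and \ref{flowknown}.
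\end{proof}

\section{Phase transitions}\label{sec:pt}

Let $D$ be the interior of $\{t:F(t)<\infty\}$, so that $D=\R$ when $g$ is bounded. Denote by $U(g)$, $E(g)$ and $G(g)$ the sets of $t\in D$ for which $tg$ is strongly positive recurrent, has an equilibrium measure, and is recurrent, respectively. We call this triple the \emph{phase diagram} of $g$.

\subsection{Restrictions on the phase diagram}

\begin{teo}\label{structure}
For every $g\in\cP$ the following hold.
\begin{enumerate}
\item $F$ and $S$ are convex on $D$ (possibly $S\equiv-\infty$) and $S\le F$. For $\lambda\ge1$ we have $F(\lambda t)\le\lambda F(t)$ and $S(\lambda t)\le\lambda S(t)$.
\item $F$ is real analytic on $U(g)$ and equals $S$ on $D\setminus U(g)$.
\item $U(g)\subset E(g)\subset G(g)$, and these sets are respectively open, $F_\sigma$ and $G_\delta$.
\item If $F$ is affine on an open interval that meets $G(g)$, then it is affine on $\R$.
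\end{enumerate}
\end{teo}

\begin{proof}
Part (1) follows from the convexity of $p$ and from $P(\lambda\psi)\le\lambda P(\psi)$. In particular $U(g)$ is open.

Part (2) is proved by the usual argument, as in \cite{sa1,ij}. If $t\in U(g)$ then $p$ is finite, hence analytic, near $(t,F(t))$. It vanishes at that point, and $\partial_sp\le-\tau_*$, so the implicit function theorem applies. Also $M(t)<\infty$, since $F(t)>S(t)$. Together with Lemma \ref{eqm} this gives the inclusions in (3).

The function $f(t)=p(t,F(t))$ is non-positive and lower semicontinuous on $D$. So $G(g)=\bigcap_m\{f>-1/m\}$ is a $G_\delta$ set. Let $X\subset D$ be compact. Since $M$ is lower semicontinuous, $X_m=\{t\in X:M(t)\le m\}$ is compact. On $X_m$ we have
\[
\sum_{n>k}e^{t\Delta_n-F(t)\tau_n}\le m/\min_{n>k}\tau_n ,
\]
which tends to zero as $k\to\infty$. By Lemma \ref{compare}(2), $f|X_m$ is a uniform limit of pressures on finite alphabets, and so it is continuous. Hence $E(g)\cap X=\bigcup_m\{t\in X_m:f(t)=0\}$ is an $F_\sigma$ set. This proves (3).

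Suppose that $F$ has constant slope $\alpha$ on an open interval meeting $G(g)$. There $f$ is convex, non-positive and somewhere zero, so it vanishes identically. Take $t_0<t_1$ in the interval. Let $\nu_0$, $\nu_1$, $\nu$ be the Gibbs measures of $t\Delta_g-F(t)\tau$ at $t_0$, $t_1$ and their midpoint. For every $m$,
\[
1=\sum_{|\omega|=m}\nu(C_\omega)\le C\sum_{|\omega|=m}\sqrt{\nu_0(C_\omega)\nu_1(C_\omega)} .
\]
The last sum would tend to zero if $\nu_0$ and $\nu_1$ were mutually singular. So $\nu_0=\nu_1$ by ergodicity, and the Gibbs property shows that the Birkhoff sums of $\Delta_g-\alpha\tau$ are uniformly bounded. Thus $p(t,s)=P(-(s-\alpha t)\tau)$ and $F(t)=h+\alpha t$ on $\R$.
\end{proof}

For a convex function on $\R$, the inequality $F(\lambda t)\le\lambda F(t)$ says that all supporting lines have non-negative \emph{intercept}, by which we mean their value at $0$.

\begin{coro}\label{finite}
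Suppose that $S$ is the maximum of $d$ affine functions $\ell_1,\dots,\ell_d$. This is the case if $\Delta_n/\tau_n$ is bounded and has $d$ accumulation points. Then $F=\ell_i$ exactly on the closed, possibly empty, interval $\{t:p(t,\ell_i(t))\le0\}$, and $F$ is analytic outside these intervals. In particular, there are at most $2d$ phase transitions.
\end{coro}

\begin{proof}
Split $\N$ into $d$ infinite sets along which $\Delta_n/\tau_n\to\alpha_i$. On the $i$th set the series defining $S(t)$ has abscissa $s_i+\alpha_it$, where $s_i$ is its abscissa at $t=0$. The rest follows from Theorem \ref{structure}, since $p$ is convex and lower semicontinuous.
\end{proof}

The setting of \cite[Theorem 4.1]{ij} is $d=1$ and $\ell_1\equiv s_\infty$. The positivity assumed there makes the interval a half-line when it is not empty.

\subsection{Realising every phase diagram}
The type of $tg$ at $t=0$ does not depend on $g$. When $s_\infty>0$, this is the only restriction on the phase diagram that Theorem \ref{structure} does not list.

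\begin{teo}\label{main}
Let $\Phi$ be a flow as in Section \ref{sec:pre} with $s_\infty>0$. Let $U\subset E\subset G\subset\R$ be respectively open, $F_\sigma$ and $G_\delta$. Assume that $0$ belongs to $U$, to $E$ and to $G$ precisely when $\Phi$ is strongly positive recurrent, positive recurrent and recurrent, respectively. Then there is $g\in\cP_b$ with
\[
U(g)=U,\qquad E(g)=E,\qquad G(g)=G,
\]
whose pressure function is strictly convex and has $\R\setminus U$ as its set of phase transitions.
\end{teo}

The proof takes five lemmas. The first two provide a perturbation and a starting potential, the next two are the inductive steps, and the last one says where to apply them.

For a bounded sequence $a=(a_n)$ define $\Delta_a=a_n\tau$ on $C_n$. This function equals $\Delta_g$ for some $g\in\cP_b$, and we write $p_a$, $F_a$, $S_a$ accordingly. Let
\[
\mathcal N_T=\{n\notin\cA_0:T\le\tau_n<T+1\}.
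\]
By the definition of $s_\infty$ there is an infinite set of positive integers $T$, which we call \emph{heights}, along which $T^{-1}\log\#\mathcal N_T\to s_\infty$.

A line $\ell(t)=b+\alpha t$ is \emph{allowed} if $0<b<s_\infty$. To \emph{attach} it at a large height $T$ is to choose a \emph{block} of $\lceil e^{bT}\rceil$ symbols in $\mathcal N_T$ and to change $a_n$ from $0$ to $\alpha$ on this block. We always start from the zero sequence and use each height at most once. For bounded $t$, $s$ and $\alpha$, the weight of the block for $t\Delta_a-s\tau$ is comparable to $e^{T(\ell(t)-s)}$. Consequently, if $a'$ is obtained from $a$ by attaching lines $\ell_i$ with bounded slopes, then
\begin{equation}\label{limsup}
\limsup_i\ell_i(t)\le S_{a'}(t)\le\max\{S_a(t),\limsup_i\ell_i(t)\}.
\end{equation}
If there are finitely many lines, the upper limit is read as $-\infty$, and $S_{a'}=S_a$.

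\begin{lema}\label{attach}
Suppose that $a$ leaves infinitely many heights unused and that $F_a(t)>S_a(t)$ for $t\ne0$. Fix allowed lines $\ell_1,\dots,\ell_d$, attach them at heights $T_i\ge T$ to obtain $a'$, and put $W(t,s)=\sum_ie^{T_i(\ell_i(t)-s)}$.
\begin{enumerate}
\item On each compact subset of $\{(t,s):s>S_a(t)\}$ there is $C$, independent of the heights, such that whenever $W(t,s)\le1$,
\[
C^{-1}W(t,s)-CW(0,s)\le p_{a'}(t,s)-p_a(t,s)\le CW(t,s).
\]
\item $F_{a'}\to\max\{F_a,\ell_1,\dots,\ell_d\}$ uniformly on compact sets as $T\to\infty$.
\end{enumerate}
\end{lema}

\begin{proof}
The two potentials agree outside the new blocks. The weight of these blocks is comparable to $W(0,s)$ before the change and to $W(t,s)$ after it. So (1) follows by applying Lemma \ref{compare}(2) twice.

The unused heights give $S_a\ge s_\infty$, so $W(0,s)\to0$ for $s>S_a(t)$. Let $t\ne0$. If $s$ exceeds $S_a(t)$ and all the $\ell_i(t)$, then $p_{a'}(t,s)\to p_a(t,s)$, which has the sign of $F_a(t)-s$. If $s<\ell_i(t)$ for some $i$, then $p_{a'}(t,s)\to\infty$ by Lemma \ref{compare}(1). This proves convergence at $t$. At $t=0$ both sides equal $h$. Finally, pointwise convergence of convex functions is locally uniform.
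\end{proof}

We treat two cases together.
\begin{itemize}
\item If $s_\infty<h$, put $\Theta=\R$ and choose $Q=[-\eps,\eps]\subset U$ with $\eps>0$.
\item If $s_\infty=h$, put $\Theta=\R\setminus\{0\}$ and $Q=\emptyset$.
\end{itemize}
In both cases $U\subset\Theta$. In the first case we will require of a convex function $H$ that
\begin{equation}\label{chord}
2H(\eps/2)-H(\eps)<s_\infty,\qquad 2H(-\eps/2)-H(-\eps)<s_\infty .
\end{equation}

\begin{lema}\label{base}
There are a bounded sequence $a^0$ and an infinite \emph{reserve} of unused heights such that $F_a>S_{a^0}$ on $\Theta$ for every bounded $a$ obtained from $a^0$ by attaching lines at reserve heights. If $s_\infty<h$, then $F_{a^0}$ satisfies \eqref{chord}. If $s_\infty=h$, then $S_{a^0}(t)=h+|t|$.
\end{lema}

\begin{proof}
Let $s_\infty<h$. Choose $s>s_\infty$ and a finite $\cA$ with $P(-s\tau|\cA)>0$. Use only heights for which $\mathcal N_T\cap\cA=\emptyset$, so that always $F_a\ge s$. Obtain $a^0$ by attaching the two lines $s_\infty/2\pm2ht/\eps$ at large heights. Then $S_{a^0}\equiv s_\infty$. By Lemma \ref{attach}(2), the left sides of \eqref{chord} are close to $s_\infty/2$.

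Let $s_\infty=h$. Attach the lines $\ell_j(t)=h-h/j^2+(-1)^j(1+1/j)t$, $j\ge2$, leaving infinitely many heights unused. By \eqref{limsup}, $S_{a^0}(t)=h+|t|$. For $t\ne0$ infinitely many $j$ satisfy $\ell_j(t)>h+|t|$. So $p_a(t,h+|t|)=\infty$ for every $a$ that keeps these blocks, and therefore $F_a(t)>h+|t|$.
\end{proof}

Put $A=\sup_n|a^0_n|$. A \emph{state} is a pair $(a,H)$ with the following properties.
\begin{itemize}
\item $a$ is obtained from $a^0$ by attaching finitely many lines, with slopes in $[-A,A]$, at reserve heights.
\item $F_a$ and $H:\R\to\R$ are strictly convex and $H\ge F_a$. If $s_\infty<h$, then $H$ satisfies \eqref{chord}.
\item The \emph{gap} $\Gamma=\{H>F_a\}$ is disjoint from $Q$, and $\overline\Gamma$ is a compact subset of $\Theta$.
\end{itemize}
The function $H$ approximates the final pressure. The points of the gap, where $p_a(t,H(t))<0$, are the ones that are transient for the time being.

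For $a$ as in the first item, Lemma \ref{base} and Theorem \ref{structure} show that $F_a$ is analytic on $\Theta$, and strictly convex unless it is affine. By Lemma \ref{base}, $F_{a^0}$ is not affine, so $(a^0,F_{a^0})$ is a state. Strict convexity of $F_a$ persists when lines are attached high enough, because the inequality $F_a(1)+F_a(-1)>2h$ does.

In any state, \emph{the supporting lines of $H$ at points of $\Theta\setminus\operatorname{int}Q$ are allowed and have slopes in $[-A,A]$}. To see this, note that $H=F_a$ for large $|t|$, and that $F_a$ is $A$-Lipschitz with non-negative intercepts. The intercepts of $H$ strictly decrease as the contact point moves away from $0$, so they are positive. If $s_\infty=h$ they are smaller than $H(0)=s_\infty$. If $s_\infty<h$ they are bounded by the left sides of \eqref{chord}, which are intercepts of chords. For contact points in a compact set, the lines remain allowed after a uniformly small vertical translation.

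An \emph{$\eta$-step} passes from a state $(a,H)$ to a state $(a',H')$ by attaching finitely many lines $\ell_i$ at heights $T_i>1/\eta$, with $|H'-H|<\eta$ on $[-1/\eta,1/\eta]$. We write $\Gamma'$ for the new gap and put
\[
m(t)=\sum_iT_ie^{T_i(\ell_i(t)-H'(t))}.
\]
This measures the contribution of the new blocks to $M(t)$. In the next two proofs we may take $\eta$ so small that \eqref{chord} is preserved.

\begin{lema}\label{step1}
Let $(a,H)$ be a state and let $K,L,I\subset\Theta$ be disjoint compact sets with $Q\subset K$. For every $\eta>0$ there is an $\eta$-step such that
\begin{enumerate}
\item $H'=F_{a'}$ on $K\cup I$;
\item $p_{a'}(t,H'(t))<p_a(t,H(t))$ on $L$;
\item $m<\eta$ on $K\setminus\Gamma$, and $m>1$ on $I$;
\item each new line is a vertical translate, by less than $\eta$, of a supporting line of $H$ at a point of $I\cup\overline\Gamma$.
\end{enumerate}
\end{lema}

\begin{proof}
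A supporting line at $q\in L$, raised slightly, exceeds $H$ at $q$ and is strictly below $H$ outside a small neighbourhood of $q$. Let $\Lambda$ be the maximum of $H-1$ and finitely many such lines. We can arrange that $\Lambda>H$ on $L$, and that $\Lambda<H$ outside a compact set $L^+\subset\Theta\setminus(K\cup I)$. For small $\theta>0$ the function $\widetilde H=(1-\theta)H+\theta\Lambda$ is strictly convex and $|\widetilde H-H|<\eta$.

Let $X$ be a compact interval whose interior contains $[-1/\eta,1/\eta]$, $K$, $I$, $L^+$ and $\overline\Gamma$. Choose $0<\delta<\eta/3$ so small that
\[
\widetilde H>H+3\delta\ \text{ on }L,\qquad \widetilde H<H-3\delta\ \text{ on }K\cup I\cup\partial X,
\]
and that all supporting lines of $H$ at points of $I$ are below $H-3\delta$ on $K$. We use two finite families of lines, which are allowed if $\delta$ is small.
\begin{itemize}
\item Supporting lines at points of $K\cap\overline\Gamma$, lowered by $\delta$, whose maximum exceeds $H-2\delta$ on $K\cap\overline\Gamma$.
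\item Supporting lines at points of $I$, raised by $2\delta$, whose maximum exceeds $H+\delta$ on $I$.
\end{itemize}
All these lines are at most $H+2\delta$ on $\R$, and at most $H-\delta$ on $K$. Attach them at heights at least $T$. By Lemma \ref{attach}(2), for large $T$,
\begin{gather*}
F_a-\delta/2<F_{a'}<H+3\delta\ \text{ on }X,\\
F_{a'}>H-2\delta\ \text{ on }K,\qquad F_{a'}>H+\delta\ \text{ on }I.
\end{gather*}
Define $H'=\max\{F_{a'},\widetilde H\}$ on $X$ and $H'=F_{a'}$ elsewhere. We have $F_{a'}>\widetilde H$ on $K\cup I$ and near $\partial X$. If $s_\infty=h$ the same holds near $0$, since $\widetilde H(0)<h$. So $H'$ is strictly convex, and we have an $\eta$-step satisfying (1) and (4).

On $L$ we have $H'\ge H+3\delta$. By Lemma \ref{attach}(1) and \eqref{slope},
\[
p_{a'}(t,H'(t))\le p_a(t,H(t))-3\delta\tau_*+Ce^{-\delta T},
\]
which gives (2) for large $T$.

On $K\setminus\Gamma$ we have $H'>H-\delta/2$. So $m\le\sum_iT_ie^{-\delta T_i/2}<\eta$ there for large $T$. Finally, let $t\in I$ and $s=H'(t)=F_{a'}(t)$, so that $s>F_a(t)+\delta$. Either $W(t,s)>1$, or
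\[
0=p_{a'}(t,s)\le-\delta\tau_*+CW(t,s).
\]
Hence $m(t)\ge T\min\{1,\delta\tau_*/C\}$, which exceeds $1$ for large $T$.
\end{proof}

The second step destroys analyticity while adding almost nothing to $M$. Let $\cO(q,r,R)$ be the set of functions whose restriction to $(q-r,q+r)$ extends holomorphically to the disc $|z-q|<r$ with modulus at most $R$. By Montel's theorem it is closed under uniform convergence on $(q-r,q+r)$.

\begin{lema}\label{step2}
Let $(a,H)$ be a state, $q\in\Theta\setminus Q$, $[q-r,q+r]\subset\Theta$ and $R>0$. Let $L\subset\Theta$ be compact. For every $\eta>0$ there is an $\eta$-step such that
\begin{enumerate}
\item $\Gamma'\subset\Gamma$ and $H'\notin\cO(q,r,R)$;
\item $p_{a'}(t,H'(t))<p_a(t,H(t))+\eta$ on $L$;
\item $m<\eta$ on $[-1/\eta,1/\eta]$;
\item there is one new line, and it is a vertical translate, by less than $\eta$, of a supporting line of $H$ at $q$.
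\end{enumerate}
\end{lema}

\begin{proof}
Put $J=(q-r,q+r)$ and let $\ell_q$ support $H$ at $q$. Let $X$ be a compact interval whose interior contains $[-1/\eta,1/\eta]$, $L$, $J$ and $\overline\Gamma$. Attach $\ell_q-2\delta$ at height $T$, where first $\delta$ is taken small and then $T$ large. Define $H'=\max\{F_{a'},H-\delta\}$ on $X$ and $H'=F_{a'}$ elsewhere.

For large $T$ we have $F_a-\delta<F_{a'}<H+\delta$ on $X$. So this is an $\eta$-step with $\Gamma'\subset\Gamma$, and $m\le Te^{-\delta T}$ on $X$. On $L$,
\[
p_{a'}(t,H'(t))\le p_a(t,H(t)-\delta)+Ce^{-\delta T},
\]
which gives (2) by the continuity of $p_a$. It remains to obtain $H'\notin\cO(q,r,R)$.

Suppose first that there is $t_1\in\Gamma\cap J$. If $\delta<H(t_1)-F_a(t_1)$ and $T$ is large, then $t_1\in\Gamma'$. If $H'$ is analytic on $J$, replace it by $\frac12(H'+\max\{H',\ell\})$, where $\ell$ is a slightly raised supporting line of $H'$ at $t_1$. This increases $H'$ slightly on a small subinterval of $\Gamma'\cap J$ and nowhere else. The result is not analytic on $J$, and it keeps all the other properties.

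Suppose now that $H=F_a$ on $J$, so that $H'=F_{a'}$ on $J$. Choose $0<\rho\le r$ such that $F_a$ has a bounded holomorphic extension to $|z-q|<\rho$, and put $J'=[q+\rho/4,q+\rho/2]$. By the two constants theorem there is $\kappa\in(0,1)$ such that
\begin{equation}\label{two}
|f(q)|\le\|f\|_\infty^{1-\kappa}\sup_{J'}|f|^\kappa
\end{equation}
for every bounded holomorphic $f$ on that disc. Take $\gamma>0$ smaller than $s_\infty-\ell_q(0)$ and $\min_{J'}(F_a-\ell_q)$. Neither $\kappa$ nor $\gamma$ depends on $\delta$, so we may assume that $3\delta<\kappa\gamma$.

By Lemma \ref{attach}(1), $|p_{a'}(t,F_a(t))|\le Ce^{-\gamma T}$ on $J'$. Since $p_{a'}(t,F_{a'}(t))=0$, inequality \eqref{slope} gives
\[
|F_{a'}-F_a|\le Ce^{-\gamma T}\quad\text{on }J'.
\]
Now take $s=F_a(q)+e^{-3\delta T}$. The same lemma and the smoothness of $p_a$ give, for large $T$,
\[
p_{a'}(q,s)\ge C^{-1}e^{-2\delta T}-Ce^{-\gamma T}-Ce^{-3\delta T}>0 .
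\]
Thus $F_{a'}(q)-F_a(q)\ge e^{-3\delta T}$. If $F_{a'}$ were in $\cO(q,r,R)$, then \eqref{two} applied to $F_{a'}-F_a$ would give $e^{-3\delta T}\le Ce^{-\kappa\gamma T}$, with $C$ independent of $T$. This is false for large $T$.
\end{proof}

\begin{lema}\label{schedule}
For $k\ge1$ there are disjoint compact sets $K_k,L_k,I_k\subset\Theta$, with $Q\subset K_k$ and $I_k\cap U=\emptyset$, such that
\begin{enumerate}
\item each point of $E\cap\Theta$, and each compact subset of $U$, lies in $K_k$ for all large $k$;
\item each point of $\Theta\setminus G$ lies in $L_k$ for all large $k$;
\item each point of $(G\setminus E)\cap\Theta$ lies in $I_k$ for infinitely many $k$.
\end{enumerate}
\end{lema}

\begin{proof}
Write $E\cap\Theta=\bigcup_iK_i^0$ and $\Theta\setminus G=\bigcup_iL_i^0$ as increasing unions of compact sets. We may assume that $Q\subset K_1^0$ and that each compact subset of $U$ lies in some $K_i^0$.

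For each $i$, cover the open set $O_i=\Theta\setminus(K_i^0\cup L_i^0)$ by countably many compact intervals. Give each of them an open neighbourhood in $O_i$. This can be done so that, for fixed $i$, no point lies in infinitely many of the neighbourhoods. List the intervals and their neighbourhoods, for all $i$ together, as $\widetilde I_k\subset\widetilde J_k$. Put
\begin{gather*}
I_k=\widetilde I_k\setminus U,\qquad J_k=\{t\in\widetilde J_k:\operatorname{dist}(t,I_k)<1/k\},\\
K_k=K_k^0\setminus J_k,\qquad L_k=L_k^0\setminus J_k .
\end{gather*}
A point of $E$ or of $\Theta\setminus G$ lies in finitely many $O_i$, hence in finitely many $J_k$. A compact subset of $U$ misses $J_k$ for large $k$, and $Q$ misses every $J_k$. A point of $(G\setminus E)\cap\Theta$ lies in every $O_i$, hence in infinitely many $I_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(q_k)$ run through a countable dense subset of $\Theta\setminus U$, taking each value infinitely often. Choose positive $r_k\to0$ with $[q_k-r_k,q_k+r_k]\subset\Theta$. Starting from $(a^0,F_{a^0})$, we build states $(a^j,H_j)$ by $\eta_j$-steps with $\eta_j\le2^{-j}$. Step $2k-1$ is Lemma \ref{step1} for $K_k,L_k,I_k$. Step $2k$ is Lemma \ref{step2} for $q_k$, $r_k$, $R=k$ and $L_k$; if $U=\Theta$, the even steps do nothing.

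The sequences $a^j$ stabilise at each symbol to a bounded sequence $a$, and $H_j\to H$ locally uniformly. We choose the $\eta_j$ recursively, so small that the following hold.
\begin{enumerate}
\item[(i)] $H$ is strictly convex, and $H\notin\cO(q_k,r_k,k)$ for every $k$.
\item[(ii)] $|H-H_j|\le1/T$ on $[-j,j]$, for every height $T$ used at step $j$.
\item[(iii)] $p_a(t,H(t))\ge-1/k$ on $K_k\cup I_k$.
\item[(iv)] $p_{a^{2k}}(t,H_{2k}(t))<p_{a^{2k-2}}(t,H_{2k-2}(t))$ on $L_k$.
\end{enumerate}
This is possible because each step imposes only finitely many smallness conditions on the later ones. For strict convexity, after step $j$ we preserve the strict midpoint inequality of $H_j$ for the $j$th pair of distinct rationals. The rest of (i), and (ii), hold once $H$ is close enough to the relevant $H_j$ on a compact set. For (iii), note that $p_{a^j}(t,H_j(t))=0$ on $K_k\cup I_k$ when $j=2k-1$. By Theorem \ref{known}(1) and compactness, there is a finite $\cA$ with $P(t\Delta_{a^j}-H_j(t)\tau|\cA)>-1/k$ on that set. It suffices that later blocks avoid $\cA$ and that $H$ be close to $H_j$. For (iv), take $\eta_{2k}$ smaller than the minimum over $L_k$ of the decrease in Lemma \ref{step1}(2).

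\emph{Recurrence.} Approximation by finite alphabets gives
\[
p_a(t,H(t))\le\liminf_jp_{a^j}(t,H_j(t))\le0,
\]
so $F_a\le H$. If $t\in\Theta\setminus G$, then (iv) applies for all large $k$, and $p_a(t,H(t))<0$. If $t\in G\cap\Theta$, then (iii) applies infinitely often, so $p_a(t,H(t))=0$ and $F_a(t)=H(t)$.

By \eqref{limsup}, the lines of the even steps give $S_a(q_k)\ge H(q_k)$ for every $k$. By continuity,
\begin{equation}\label{frozen}
S_a=F_a=H\quad\text{on }\Theta\setminus U .
\end{equation}
Since $U\subset G$, we conclude that $F_a=H$ everywhere, and that the recurrent parameters in $\Theta$ are those of $G$.

\emph{Strong positive recurrence.} Let $t\in U$ and $V=[t-\rho,t+\rho]\subset U$. For large $k$ we have $V\subset K_k$, so from some step on the gap misses $V$. Each later line is therefore a translate, by less than $\eta_{j+1}$, of a line $\ell$ that supports $H_j$ at a point $q$ outside the interior of $V$. If $q\ge t+\rho$, then $H_j-\ell$ is non-negative and non-increasing on $[t,t+\rho]$, and so
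\[
H_j(t)-\ell(t)\ge H_j(t)-2H_j(t+\rho/2)+H_j(t+\rho).
\]
The right side has a positive limit by (i). The case $q\le t-\rho$ is symmetric. Hence the lines attached to $a^0$ satisfy $\limsup_i\ell_i(t)<H(t)$. Lemma \ref{base} and \eqref{limsup} now give $S_a(t)<F_a(t)$. With \eqref{frozen}, this identifies the strongly positive recurrent parameters in $\Theta$ as those of $U$.

\emph{Equilibrium measures.} Let $t\in\Theta$. The symbols not changed in the induction contribute a finite amount to $M(t)$, because $F_a(t)>S_{a^0}(t)$. By (ii), $M(t)$ is therefore finite if and only if $\sum_jm_j(t)$ is, where $m_j$ is the function $m$ of step $j$.

If $t\in E$, then from some step on $t$ lies in $K_k$ and outside the gap. So $m_j(t)<2^{-j}$ for all large $j$. If $t\in G\setminus E$, then $m_j(t)>1$ infinitely often. By Lemma \ref{eqm}, the parameters in $\Theta$ with an equilibrium measure are those of $E$. When $0\notin\Theta$, the type at $0$ is correct by hypothesis.

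\emph{Phase transitions.} The function $F_a$ is analytic on $U$. If it were analytic at a value $q$ of the sequence $(q_k)$, it would belong to $\cO(q_k,r_k,k)$ for all large $k$ with $q_k=q$, contradicting (i). The set of phase transitions is closed, so it contains $\Theta\setminus U$. Finally, if $s_\infty=h$, then $F_a(t)\ge h+|t|$ and $F_a(0)=h$, so $F_a$ has a corner at $0$.
\end{proof}

\subsection{Prescribing the pressure function}

\begin{teo}\label{function}
Let $s_\infty>0$. Let $\Psi:\R\to\R$ be convex, with $\Psi(0)=s_\infty$ and $\Psi(\lambda t)\le\lambda\Psi(t)$ for $\lambda\ge1$. Let $\beta$ be the slope of a supporting line at $0$, and let $\eps>0$. Then there is $g\in\cP_b$ such that $S=\Psi$, and $F(t)=\Psi(t)$ whenever $\Psi(t)\ge h+\beta t+\eps$. We can have $F=\Psi$ on all of $\R$ in each of the following cases:
\begin{enumerate}
\item the flow is transient;
\item $s_\infty=h$ and $\Psi(t)\ge h+\beta t+c\min\{t^2,|t|\}$ for some $c>0$ and all $t$.
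\end{enumerate}
\end{teo}

\begin{proof}
Adding $\beta$ to $g$ adds $\beta t$ to $F$ and $S$, so we may assume that $\beta=0$. The supporting lines of $\Psi$ have intercepts in $[0,s_\infty]$, and hence slopes bounded by $A=\max\Psi(\pm1)$. Let $\ell_j^0$ support $\Psi$ at the $j$th term of a sequence that takes each rational value infinitely often. Put $\gamma_j=s_\infty/(2j)$ and attach the allowed lines
\[
\ell_j=(1-1/j)\ell_j^0+\gamma_j
\]
to the zero sequence, at heights $T_j\ge j\tau_*$. By \eqref{limsup}, the resulting sequence $a$ has $S_a=\Psi$. So $F_a(t)=\Psi(t)$ as soon as $p_a(t,\Psi(t))\le0$.

Let $P_0=P(-h\tau)\le0$, let $u$ be given by Theorem \ref{known}(3) for $-h\tau$, and define
\[
\cL f(x)=e^{-P_0}u(x)^{-1}\sum_{\sigma y=x}e^{-h\tau(y)}u(y)f(y).
\]
Then $\cL1=1$. For locally H\"older $\phi$, iterating the transfer operator of $-h\tau+\phi$ on $u$ gives
\begin{equation}\label{test}
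P(-h\tau+\phi)\le P_0+\log\sup\cL e^\phi .
\end{equation}
Suppose that $v=\Psi(t)-h\ge0$, and put $\phi=t\Delta_a-v\tau$. We have $\Psi(t)-\ell_j(t)\ge\gamma_j+v/j$ and $h-\ell_j(0)\ge\gamma_j$. On the $j$th block, $-h\tau+\phi$ is a negative multiple of $\tau$, and $\tau\ge T_j$. So this block contributes at most $Ce^{-\gamma_jT_j}e^{-v\tau_*}$ to $\cL e^\phi$, and at most $Ce^{-\gamma_jT_j}$ to $\cL1$. Here $C$ depends neither on $t$ nor on the heights.

By choosing the heights large we make $\eta=\sum_jT_j^2e^{-\gamma_jT_j}$ as small as we wish. We obtain
\begin{equation}\label{first}
\cL e^\phi\le(1+C\eta)e^{-v\tau_*},\qquad p_a(t,\Psi(t))\le P_0-v\tau_*+C\eta .
\end{equation}
This proves the first assertion. It also proves case (1), where $P_0<0$, $s_\infty=h$, and so $v\ge0$ for all $t$.

In case (2) we must remove the term of first order in $t$. The function $\chi=\cL\Delta_a$ satisfies $|\chi|\le C\eta$. It is locally H\"older, as one sees by pairing the preimages of two points in a cylinder. Take $\Delta_g=\Delta_a-\chi\circ\sigma$. This bounded change does not affect $S$, and $\cL e^{t\Delta_g-v\tau}=e^{-t\chi}\cL e^\phi$. By \eqref{test} it suffices to show that $\cL e^\phi\le e^{t\chi}$.

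For $|t|\ge1$ and small $\eta$ this follows from \eqref{first}, since $v\ge c|t|$. Let $|t|\le1$. Off the blocks, $\Delta_a=0$ and $e^\phi\le e^{-v\tau_*}$. On the blocks, $|\phi|\le2A|t|\tau$ and
\[
e^\phi\le1+\phi+\phi^2(1+e^\phi)\le e^{-v\tau_*}+t\Delta_a+4A^2t^2\tau^2(1+e^\phi).
\]
Hence, for small $\eta$,
\[
\cL e^\phi\le e^{-c\tau_*t^2}+t\chi+C\eta t^2\le1+t\chi\le e^{t\chi}.\qedhere
\]
\end{proof}

\begin{coro}\label{universal}
If $\Phi$ is transient, the pressure functions of potentials in $\cP_b$ are exactly the convex functions $\Psi:\R\to\R$ with $\Psi(0)=h$ and $\Psi(\lambda t)\le\lambda\Psi(t)$ for $\lambda\ge1$. No recurrent flow realises all these functions.
\end{coro}

\begin{proof}
The first claim follows from Theorems \ref{structure}(1) and \ref{function}(1). By Theorem \ref{structure}(4), a recurrent flow does not realise $\max\{h,|t|\}$.
\end{proof}

\subsection{Zero entropy at infinity and the classification}

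\begin{teo}\label{zero}
Let $s_\infty=0$ and $g\in\cP_b$. Then $U(g)=(t_-,t_+)$ with $-\infty\le t_-<0<t_+\le\infty$, and $G(g)\subset\overline{U(g)}$. The phase transitions are the finite endpoints of $U(g)$. Conversely, every such interval occurs, and each finite endpoint can independently be made positive recurrent, null recurrent or transient.
\end{teo}

\begin{proof}
Let $\alpha_+$ and $\alpha_-$ be the upper and lower limits of $\Delta_n/\tau_n$. Since $s_\infty=0$, we have $S(t)=\max\{\alpha_+t,\alpha_-t\}$. If $F(t)=S(t)$, then $F(\lambda t)\le\lambda F(t)=S(\lambda t)$ for $\lambda\ge1$. So $U(g)$ is an interval containing $0$, and $F(t)=\alpha_\pm t$ beyond a finite endpoint $t_\pm$. As $F(0)=h>0$, the function $F$ is then neither analytic at $t_\pm$ nor affine on $\R$. Theorem \ref{structure}(4) gives $G(g)\subset\overline{U(g)}$.

For the converse, suppose first that both $t_\pm$ are finite. Choose disjoint sets of symbols $B_\pm=\{n_k^\pm:k\ge k_0\}$ with $\tau_{n_k^\pm}\ge e^k$. For $n=n_k^\pm$, put $\xi_n=\sqrt{\tau_n}$ if $t_\pm$ is to be positive recurrent, and $\xi_n=\log(k\log^2k)$ otherwise. Given $(s_+,s_-)\in[h/2,2h]^2$, let
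\[
a_n=(s_\pm-\xi_n/\tau_n)/t_\pm\quad(n\in B_\pm),\qquad a_n=0\quad\text{otherwise}.
\]
Then $S_a(t_\pm)=s_\pm$. Let $k_0$ be large. At $(t_\pm,s_\pm)$ a symbol of $B_\pm$ has weight comparable to $e^{-\xi_n}$, and every other symbol has weight at most $e^{-h\tau_n/2}$. By Lemma \ref{compare}(2), $p_a(t_\pm,s_\pm)$ is continuous in $(s_+,s_-)$, and tends uniformly to $P(-s_\pm\tau)$ as $k_0\to\infty$.

We have $P(-h\tau/2)>0>P(-2h\tau)$. By the Poincar\'e--Miranda theorem we can choose $(s_+,s_-)$ so that $p_a(t_\pm,s_\pm)$ equals $0$ at an endpoint that is to be recurrent, and $\frac12P(-2h\tau)$ at one that is to be transient. Thus $F_a(t_\pm)=s_\pm$. Moreover, $M(t_\pm)$ is finite exactly when $\sum_{B_\pm}\tau_ne^{-\xi_n}$ is, that is, for the first choice of $\xi_n$.

It remains to see that $p_a(t,S_a(t))>0$ for $0<t<t_+$; the other side is symmetric. This number equals $P(t(\Delta_a-\alpha_+\tau))$. In the recurrent cases it is positive because $\sup(\Delta_a-\alpha_+\tau)<0$. In the transient case it is infinite, because $\sum_k(k\log^2k)^{-t/t_+}=\infty$.

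If an endpoint $t_\pm$ is infinite, omit $B_\pm$ and $s_\pm$. On that side $S_a=0$, while $F_a\ge h/2$ because $P(-h\tau/2\,|\,\N\setminus(B_+\cup B_-))>0$ for large $k_0$.
\end{proof}

\begin{coro}\label{sets}
A set $\cK\subset\R$ is the set of phase transitions of some $g\in\cP_b$ if and only if
\begin{enumerate}
\item $0\notin\cK$ and $\cK$ has at most one point of each sign, when $s_\infty=0$;
\item $\cK$ is closed and $0\notin\cK$, when $0<s_\infty<h$;
\item $\cK$ is closed, when $s_\infty=h$.
\end{enumerate}
\end{coro}

\begin{proof}
The set of phase transitions is always closed. Part (1) is in Theorem \ref{zero}. Part (2) follows from Theorem \ref{structure}, and from Theorem \ref{main} with $U=E=G=\R\setminus\cK$.

For (3), let $\{q_i\}$ be a countable dense subset of $\cK$, and choose $c_i>0$ with $\sum_ic_i(1+|q_i|)\le h/4$. The function
\[
\Psi(t)=h+\tfrac h2\bigl(\sqrt{1+t^2}-1\bigr)+\sum_ic_i\bigl(|t-q_i|-|q_i|\bigr)
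\]
is convex with non-negative intercepts, and Theorem \ref{function}(2) applies to it. It is analytic off $\cK$ and has a corner at each $q_i$.
\end{proof}

\section{Examples}\label{sec:ex}

In the first two examples $\Sigma$ is the full shift and $\tau=\log(n+1)$ on $C_n$, $n\ge1$. This is the flow of \cite[Example 5.1]{ij}, for which $s_\infty=1<h$.

\begin{eje}[Equilibrium measures at rational parameters]
Apply Theorem \ref{main} with $U=(-1,1)$, $E=U\cup\mathbb Q$ and $G=\R$. For $|t|\ge1$, the potential $tg$ has an equilibrium measure if and only if $t$ is rational. The same cannot be done with the irrationals, on any of our flows, because the irrationals of an interval do not form an $F_\sigma$ set.
\end{eje}

\begin{eje}[Uncountably many phase transitions]
Let $\cK\subset[1,2]$ be a Cantor set, or the whole interval, and put $U=\R\setminus\cK$. With $E=G=U$ we obtain a potential that is transient exactly on $\cK$. With $E=G=\R$ we obtain one that has a unique equilibrium measure at every parameter. In both cases the set of phase transitions is $\cK$.
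\end{eje}

\begin{eje}[A flow with every pressure function]
On the full shift let $\tau=\log((n+k)\log^2(n+k))$ on $C_n$, with $k$ so large that $\sum_ne^{-\tau_n}<1$. The flow is transient and $h=1$. By Corollary \ref{universal}, every convex function with value $1$ at the origin and non-negative intercepts is one of its pressure functions. For $\Psi(t)=\sqrt{1+t^2}$, inequality \eqref{first} gives a potential that is transient at every $t$, although its pressure is analytic and strictly convex.
\end{eje}

The last example shows that the phase transitions can form a proper subset of $\R\setminus U(g)$. We have not determined which proper subsets can accompany a given phase diagram. Nor do we have a complete list of the pressure functions of a recurrent flow.

\section{Remarks}\label{sec:rem}

\subsection{The positive geodesic flow on the modular surface}
Gurevich and Katok \cite{gk} coded this flow as a suspension over a BIP shift, with $\tau=2\log n+O(1)$ on $C_n$ (see also \cite[Section 6.1]{ij}). Thus $s_\infty=1/2$, and $h>1/2$ because $\sum_ne^{-\tau_n/2}$ diverges. Every triple $0\in U\subset E\subset G$ of an open, an $F_\sigma$ and a $G_\delta$ set is therefore a phase diagram of this flow. Its sets of phase transitions are the closed subsets of $\R$ that omit $0$. As in \cite{ij}, regularity here refers to the coding; we do not claim that the potentials are H\"older for the Riemannian metric.

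\subsection{Inducing schemes}\label{sec:ind}
Now let $\Sigma$ be any topologically mixing countable Markov shift, and keep the other assumptions. The first return map to a cylinder of length one is a full shift, and the induced functions $\overline\tau$ and $\overline{\Delta_g}$ are locally H\"older. By \cite[Lemma 6.1]{ij},
\[
P(t\Delta_g-s\tau)\le0\quad\text{if and only if}\quad P(t\overline{\Delta_g}-s\overline\tau)\le0.
\]
So the induced suspension has the same pressure function. Theorem \ref{structure} and Corollary \ref{finite} therefore describe $t\mapsto P_\Phi(tg)$ without the BIP property, with $S$ and the phase diagram computed in the induced system.

The classification, on the other hand, fails in this generality, even with positive entropy at infinity. Take a symbol $o$ with $o\to o$. For each $T\ge1$ add the symbols and transitions
\[
o\to x_{T,i}\to y_{T,1}\to\dots\to y_{T,T}\to o\qquad(1\le i\le2^T),
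\]
and let $\tau\equiv1$. There are $2^T$ first return loops at $o$ of length $T+2$. So in the induced system $0<s_\infty=\log2<h<\infty$.

Let $g\in\cP_b$. The loops of a given length differ in only one symbol, so the values of $\overline{\Delta_g}$ on them agree up to a constant independent of $T$. It follows that
\[
S(t)=\log2+\max\{\alpha_+t,\alpha_-t\},
\]
where $\alpha_\pm$ are the upper and lower limits, as $T\to\infty$, of the averages of $g$ over these loops. By Corollary \ref{finite}, no potential in $\cP_b$ has more than four phase transitions. Hence the BIP property cannot be removed from Theorem \ref{main} or Corollary \ref{sets}.

\end{document}
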